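# RADEMACHER'S THEOREM ON THE PLANAR BROWNIAN PATH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be planar Brownian motion. We prove that, with probability one, every Lipschitz function $f:\mathbb R^2\to\mathbb R$ is differentiable at some point of $W[0,1]$, and that these points form a set of Hausdorff dimension 2. The exceptional null set does not depend on $f$. Thus the Brownian path is a universal differentiability set, although it meets every line in a set of length zero. The corresponding statement is false in dimensions $d\ge3$ and for space-time Brownian motion.

## 1. Introduction

Let $W_t$ be two-dimensional Brownian motion started at 0 and let $f:\mathbb R^2\to\mathbb R$ be a Lipschitz function. By the theorems of Rademacher and Fubini, almost surely $f$ is differentiable at $W_t$ for almost every $t$. The null set here depends on $f$. Since the path has area zero, Rademacher's theorem says nothing about a function chosen after the path has been seen.

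**Question 1.1.** *Is there a Lipschitz function, depending on the path, which is differentiable at no point of $W[0,1]$?*

This question was suggested by Bass and Burdzy (2001, 2023). They showed that the local time of one-dimensional Brownian motion is bounded over all Lipschitz curves at once, although this class is too large for chaining. Question 1.1 also asks whether an almost sure property survives a choice from a Lipschitz class, and it too turns on local times on curves.

The question is also of interest in analysis. A set which contains a point of differentiability of every real Lipschitz function is called a *universal differentiability set*. On the line, no null set has this property. Preiss (1990) discovered that some null sets in the plane have it, so that the converse of Rademacher's theorem fails. Compact examples were found by Doré and Maleva (2011, 2012) and Dymond and Maleva (2016). Those sets were constructed for the purpose, out of a rich supply of line segments. The Brownian path has no such supply: Pemantle (1997) proved that it meets every line in a set of length zero.

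The answer to Question 1.1 is nonetheless negative. In brief, we prove the following.

**Theorem 1.2.** *Almost surely, every Lipschitz function on the plane is differentiable on a subset of $W[0,1]$ of Hausdorff dimension 2. Its gradients at points of $W[0,\infty)$ satisfy the mean value inequality. In contrast, neither the Brownian path in dimension $d\ge3$ nor the graph of one-dimensional Brownian motion is a universal differentiability set.*

Precise versions are Theorems 5.1, 5.2 and 5.4.

The proof constructs nearly straight curves which lie in the path except for a small fraction of their length. Suppose the local time per unit length on a segment is $\ell$. Replace the segment by whichever of two tents of slope $\pm\beta$ carries more local time. On average this increases $\ell$ by about $\sqrt{\beta\ell}$, and it multiplies the length by only $\sqrt{1+\beta^2}$. We repeat the operation on finer and finer scales, with $\beta=j^{-2/3}$ at stage $j$. The length stays bounded, while $\ell$ grows like $j^a$ with $a>1$. This growth outruns the random fluctuations, and it also survives a union bound over all locations. We then prove a criterion for differentiability which needs only curves of this kind.

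Local times of planar Brownian motion on curves were studied by Bass and Khoshnevisan (1992) and Marcus and Rosen (1996). Gaining a little at each scale is an idea from matching problems; see Ajtai, Komlós and Tusnády (1984), and for tents Shor (1986) and Leighton and Shor (1989). Ding and Goswami (2019) used a related idea for the Gaussian free field. We count and decouple excursions in the manner of Dembo, Peres, Rosen and Zeitouni (2001).

Our criterion combines three earlier ideas. Preiss (1990) obtained differentiability by nearly maximizing a directional derivative, and he allowed curves with small gaps, but his hypothesis cannot hold for a closed null set. Doré and Maleva (2011) treated closed sets by using an increasing family of them, containing whole segments. Lindenstrauss, Preiss and Tišer (2012) recast the maximization using a variational principle of the type of Borwein and Preiss (1987), together with the maximal inequality. We do not decide whether the Brownian path contains an entire rectifiable arc; for that circle of problems see Burdzy (1990).

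Section 2 contains definitions and two lemmas. The curves are constructed in Section 3, and the criterion is proved in Section 4. The main theorems are in Section 5.

We write $c,c_1,\dots$ for finite positive constants which may change from one occurrence to the next. They may depend on the parameters $s$ and $a$ introduced below. In Section 4 they are absolute.

## 2. Preliminaries

We identify $\mathbb R^2$ with $\mathbb C$. The closed and open discs with center $x$ and radius $r$ are $D(x,r)$ and $B(x,r)$. For a closed set $K$, let
$$d_K(p,q)=\inf\int_0^L\big(2-\mathbf 1_K(\gamma(t))\big)\,dt,$$
where the infimum is over unit speed curves $\gamma:[0,L]\to\mathbb R^2$ from $p$ to $q$. Thus length outside $K$ is counted twice. The function $d_K$ is a metric, it decreases as $K$ increases, and $|p-q|\le d_K(p,q)\le2|p-q|$. We say that $K$ is *transparent at $x$* if
$$\sup_{p,q\in D(x,\delta)}\big(d_K(p,q)-|p-q|\big)=o(\delta)\qquad\text{as }\delta\to0.$$

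**Lemma 2.1.** *Let $K_n$ and $K$ be closed. Suppose that whenever $n_i\to\infty$, $x_i\in K_{n_i}$ and $x_i\to x$, we have $x\in K$. Then $d_K(p,q)\le\liminf d_{K_n}(p,q)$.*

**Proof.** Take nearly optimal curves $\gamma_n$, parametrized by $[0,1]$ at constant speed $L_n$. Along a subsequence which realizes the lower limit, $L_n\to L$ and $\gamma_n\to\gamma$ uniformly, with $|\gamma'|\le L$. For each $t$ we have $\limsup\mathbf 1_{K_n}(\gamma_n(t))\le\mathbf 1_K(\gamma(t))$. Now apply Fatou's lemma. ∎

Fix $s\in(1,2)$ and an integer $m$ with $m(2-s)\ge5$. In particular $m\ge6$. Set
$$R_j=j^3,\quad\lambda_j=\log R_j,\quad\beta_j=j^{-2/3},\quad\theta_j=\frac{\sqrt{1+\beta_j^2}}{2j^m},\quad r_1=1,\quad r_{j+1}=\theta_jr_j.$$
Then $r_j\ge e^{-cj\log j}$, and $r_j$ decays faster than any power of $j$.

The letter $\mathcal U$ will denote a countable family of open discs. We write $|\mathcal U|$ for the sum of the $s$-th powers of their radii, and $K\setminus\mathcal U$ for $K$ with these discs removed. These families serve to give the lower bound on Hausdorff dimension.

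Let $\omega$ be a finite family of continuous paths, each reparametrized linearly by $[0,1]$. For $r<r'$, let $v(x;r,r')$ be the largest number of subpaths, nonoverlapping in time, which start in $D(x,r)$ and end outside $B(x,r')$. By compactness, $v$ is upper semicontinuous in $(\omega,x)$. For $j\ge3$ and $0\le\rho\le4$ put
$$N_j(x,\rho)=v\big(x;(1+\rho)r_j,(R_j-\rho)r_j\big).$$
The triangle inequality gives
$$N_j(y,\rho')\ge N_j(x,\rho)\qquad\text{if }|x-y|\le(\rho'-\rho)r_j.\tag{2.1}$$

The exponents $a,a'$ will always lie in $(1,5/4)$. Call $x$ *$a$-thick at stage $j$* if $N_j(x,3-a)\ge j^a$. Two consequences of (2.1) will be used.

(T1) If $N_j(x,0)\ge j^a$, then every point of $D(x,r_j)$ is $a$-thick at stage $j$.

(T2) If $x$ is $a$-thick at stage $j$ and $a'<a$, then every point of $D(x,(a-a')r_j)$ is $a'$-thick at stage $j$.

Next let $R\ge27$. We define the *crossings* of the annulus $(x;r,rR)$ by a Brownian motion as follows. Wait until the process is outside $B(x,rR)$. The first crossing runs from the next visit to $D(x,r)$ until the following exit from $B(x,rR)$, and later crossings are defined in the same way. The *core* of a crossing is its part up to the last visit to $D(x,r)$. We *normalize* a core by applying a similarity, fixed in advance, which takes $D(x,r)$ to $D(0,1)$.

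A *standard path* of order $R$ is a Brownian motion started uniformly on the unit circle and stopped on leaving $B(0,R)$. Let $\nu_R$ be the law of its core, that is, of its part up to the last visit to $D(0,1)$.

Suppose finitely many disjoint discs $D(x_i,rR)$ are given. Call the crossings of the annuli $(x_i;rR/e,rR)$ *inner pieces*. Each crossing of $(x_i;r,rR)$ is the final part of an inner piece. Let $\mathcal G$ be the $\sigma$-field generated by the successive pieces of the path complementary to the inner pieces, with their durations, and by the record of which inner pieces contain such a crossing.

**Lemma 2.2.** *Given $\mathcal G$, the normalized cores of the crossings of the annuli $(x_i;r,rR)$ are independent. The conditional law of each is within $cR^{-1}\log R$ of $\nu_R$ in total variation.*

**Proof.** By the strong Markov property, the inner pieces are independent given $\mathcal G$. Each is a Brownian motion conditioned on its endpoints and on whether it hits the small disc. So it suffices to consider one piece, with $x_i=0$, $r=1$ and $R$ large.

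Let $\lambda=\log R$ and $\varepsilon=\lambda/R$. In the annulus $\{1<|z|<R\}$, the Fourier coefficients of harmonic measure on the outer circle are
$$\frac{\log|z|}{\lambda}\qquad\text{and}\qquad e^{ik\arg z}\,\frac{\sinh(k\log|z|)}{\sinh(k\lambda)},\quad k\ne0.$$
Hence for $|z|=e$ this measure has density $\lambda^{-1}(1+O(\varepsilon))$ with respect to the uniform distribution. By inversion, the same holds for the inner circle when $|z|=R/e$.

Consider a standard path, with core $C$ and exit time $\tau$. Let $\sigma_1<\sigma_2<\cdots$ be the successive times at which it reaches the circle of radius $e$ after a visit to $D(0,1)$. Let $C_n$ be its part up to the last visit to $D(0,1)$ before $\sigma_n$. Exactly one $\sigma_n<\tau$ is followed by no return to $D(0,1)$, and for that $n$ we have $C=C_n$. So for nonnegative $F$ and $h$,
$$\mathbb E[F(C)h(W_\tau)]=(1+O(\varepsilon))\,\bar h\,\lambda^{-1}\sum_n\mathbb E[F(C_n);\sigma_n<\tau]=(1+O(\varepsilon))\,\bar h\,\nu_R(F).$$
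Here $\bar h$ is the mean of $h$ on the outer circle, and the sum is identified by taking $h=1$.

A piece which starts on the circle of radius $R/e$, conditioned to hit $D(0,1)$, has entrance density $1+O(\varepsilon)$. So the same estimate holds for it. Therefore, given its exit point, its core has density $1+O(\varepsilon)$ with respect to $\nu_R$. ∎

## 3. Curves through thick points

We begin with a single stage of the construction. Fix $a$ and a large $j$. Write $R,\lambda,\beta,\theta$ for $R_j,\lambda_j,\beta_j,\theta_j$, and $R',\lambda'$ for $R_{j+1},\lambda_{j+1}$.

For each sign $\pm$, consider the tent with vertices $-1/4$, $\pm i\beta/4$ and $1/4$. Divide it into $2j^m$ segments of length $\theta/2$, with midpoints $x_l^\pm$. Then $x_l^-$ is the conjugate of $x_l^+$, and the average of $\operatorname{Im}x_l^+$ over $l$ is $\beta/8$. We will also translate the tents by vectors $u\in D(0,j^{-2})$. Since $\theta R'\le cj^{-3}$, all the discs $D(x_l^\pm+u,\theta R')$ lie in the interior of
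$$Q=[-1/3,1/3]\times[-\beta,\beta].$$

Fix a smooth function $\chi$ which equals 1 on $[-1,1]$ and vanishes off $[-2,2]$. Let
$$\varphi(z)=(\operatorname{Im}z)\,\chi(3\operatorname{Re}z)\,\chi(\beta^{-1}\operatorname{Im}z).$$
Then $\varphi(z)=\operatorname{Im}z$ on $Q$, the support of $\varphi$ lies in $2Q\subset B(0,1)$, and $|\nabla\varphi|\le c$. For a standard path of order $R$, with exit time $\tau$, define
$$Y=\int_0^\tau\nabla\varphi(W_t)\cdot dW_t=-\frac12\int_0^\tau\Delta\varphi(W_t)\,dt.\tag{3.1}$$

Take $N$ independent standard paths of order $R$, and let $S$ be the sum of their variables $Y$. Put $A=j^{1/100}(\beta\lambda N)^{1/2}$, and let $g$ be $S/A$ truncated to $[-1,1]$. Given the paths, choose the sign $\pm$ with probability $(1\pm g)/2$. Choose $l$ and $u$ uniformly and independently. Let $N'$ be the total number of crossings of $(x_l^\pm+u;\theta,\theta R')$ by the $N$ paths. Finally, set
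$$F_j(N)=(2-Nj^{-a})_+^2.$$

**Lemma 3.1.** *If $j$ is large and $j^a\le N\le2j^a$, then $\mathbb EN'\le2N$ and*
$$\mathbb EF_{j+1}(N')\le F_j(N)+cj^{-a}.$$

**Proof.**

*Step 1.* We first consider one path. Its expected occupation density in $B(0,R)$ is $\pi^{-1}\log(R/\max(|z|,1))$, which equals $\lambda/\pi$ on the unit disc.

The Green function of $B(0,R)$ is at most $\pi^{-1}\log(2R/|z-z'|)$. So from any starting point, the expected time spent in $2Q$ is at most $c\beta\lambda$. The Markov property then gives $\mathbb E\langle Y\rangle^k\le k!(c\beta\lambda)^k$. By the Burkholder–Davis–Gundy and Marcinkiewicz–Zygmund inequalities,
$$\|Y\|_p\le c_p(\beta\lambda)^{1/2},\qquad\|S\|_p\le c_p(\beta\lambda N)^{1/2},\qquad p\ge2.\tag{3.2}$$

Fix $x=x_l^\pm+u$, and let $n$ be the number of crossings of $(x;\theta,\theta R')$ by the path. Over each crossing, $\log|W_t-x|$ increases by exactly $\lambda'$. Let $I_t$ be the indicator that $t$ is not in a crossing. Itô's formula on the intervals between crossings gives
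$$\lambda'n=\log|W_\tau-x|-\log|W_0-x|-Z,\qquad Z=\int_0^\tau I_t\,\frac{W_t-x}{|W_t-x|^2}\cdot dW_t.\tag{3.3}$$
The first logarithm has mean $\lambda$ and equals $\lambda+O(1/R)$. The second has mean 0 and is bounded. Since $|W_t-x|\ge\theta$ when $I_t=1$, we have $\mathbb EZ^2\le2\lambda\log(2R/\theta)$. Hence
$$\mathbb E(\lambda'n)=\lambda,\qquad\operatorname{Var}(\lambda'n)\le c\log^2j.\tag{3.4}$$

When $I_t=0$ the path is in $D(x,\theta R')$. Therefore
$$\mathbb E(YZ)=\frac\lambda\pi\int\nabla\varphi(z)\cdot\frac{z-x}{|z-x|^2}\,dz+O(\lambda\theta R')=-2\lambda\varphi(x)+O(\lambda j^{-3}).$$
Since $Y$ has mean zero given $W_0$, it follows from (3.3) that
$$\mathbb E(Y\lambda'n)=\lambda\big(2\operatorname{Im}x+O(j^{-3})\big).\tag{3.5}$$

*Step 2.* Let $\ell=\lambda N$ and $\ell'=\lambda'N'$. For fixed $l$ and $u$, let $\ell_+$ and $\ell_-$ be the values of $\ell'$ for the two signs. By (3.4), each has mean $\ell$ and variance at most $cN\log^2j$. Thus $\mathbb EN'\le2N$ and
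$$\operatorname{Var}\ell'\le\mathbb E(\ell'-\ell)^2\le cN\log^2j.\tag{3.6}$$
Writing $\operatorname{Av}$ for the average over $l$ and $u$, we also have
$$\mathbb E\ell'=\ell+\tfrac12\operatorname{Av}\mathbb E[g(\ell_+-\ell_-)].$$
By (3.5) and the independence of the paths,
$$\operatorname{Av}\mathbb E[(S/A)(\ell_+-\ell_-)]=\frac\ell A\Big(\frac\beta2+O(j^{-3})\Big)\ge cN^{1/2}j^{-1/3-1/100}.$$
Since $|g-S/A|\le|S/A|^{100}$, (3.2) gives $\|g-S/A\|_2\le c/j$. So replacing $S/A$ by $g$ changes the last expectation by at most $cj^{-1}N^{1/2}\log j$. We conclude that
$$\mathbb E\ell'-\ell\ge cj^{a/2-1/3-1/100}.$$

Let $M_j=2\lambda_jj^a$, so that $F_j(N)=4(M_j-\ell)^2/M_j^2$. We have $M_{j+1}-M_j\le cj^{a-1}\log j$. Because $a<5/4$, this is less than $\mathbb E\ell'-\ell$ for large $j$. Hence
$$M_{j+1}-\ell'\le(M_j-\ell)-(\ell'-\mathbb E\ell').$$
Using (3.6),
$$\mathbb EF_{j+1}(N')\le\frac4{M_{j+1}^2}\big[(M_j-\ell)^2+\operatorname{Var}\ell'\big]\le F_j(N)+cj^{-a}.\qquad∎$$

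To iterate the lemma we use dynamic programming. Let $\omega$ be a finite family of paths and let $j\le J\le\infty$. Let $K_{j,J}(\omega)$ be the set of $x\in D(0,1)$ such that $r_jx$ is $a$-thick, for the family $r_j\omega$, at every stage $k$ with $j<k\le J$. Define
$$\Phi_{j,J}(\omega)=\sup_{\mathcal U}\Big\{2d_{K_{j,J}(\omega)\setminus\mathcal U}\big(-\tfrac14,\tfrac14\big)-1-\theta_j^{-s}|\mathcal U|\Big\}.$$
This quantity lies in $[0,1]$ and does not increase when paths are added to $\omega$. By Lemma 2.1 it is lower semicontinuous in $\omega$, and so it is measurable. The same lemma shows that $\Phi_{j,J}\uparrow\Phi_{j,\infty}$ as $J\to\infty$.

**Proposition 3.2.** *Suppose $j$ is large and $\omega$ consists of $N$ independent paths with law $\nu_{R_j}$. Then*
$$\mathbb E\Phi_{j,\infty}(\omega)\le cj^{1-a}+F_j(N).$$

**Proof.** It is enough to show that for finite $J$,
$$\mathbb E\Phi_{j,J}(\omega)\le c_1\sum_{k=j}^Jk^{-a}+F_j(N).\tag{3.7}$$
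We use downward induction on $j$. In the supremum defining $\Phi_{j,J}$ we may assume that all radii in $\mathcal U$ are at most $\theta$, since otherwise the expression in braces is negative.

Suppose $j=J$, so that $K_{j,J}=D(0,1)$. Use the polygon with vertices $-\frac14$, $-\frac14+u$, $\frac14+u$, $\frac14$. On averaging over $u\in D(0,j^{-2})$, the fraction of its middle side covered by $\mathcal U$ is at most $j^4|\mathcal U|\le\theta^{-s}|\mathcal U|$. Hence $\Phi_{J,J}\le8J^{-2}$.

Now suppose $j<J$. If $N<j^a$, then $F_j(N)\ge1$ and there is nothing to prove. If $N>2j^a$, we keep only $\lfloor2j^a\rfloor$ paths, and note that $F_j(\lfloor2j^a\rfloor)\le j^{-2a}$. So we may assume $j^a\le N\le2j^a$. Realize $\omega$ as the family of cores of the paths in Lemma 3.1.

Fix a sign, $l$ and $u$, and let $x=x_l^\pm+u$. Let $\Theta$ be a similarity which takes $[-\frac14,\frac14]$ to the segment of the translated tent with midpoint $x$. It takes $D(0,1)$ to $D(x,\theta)$. Let $n$ be the total number of crossings of $(x;\theta,\theta R')$, and let $\omega'$ be the family of their cores, normalized by $\Theta^{-1}$. Put
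$$\Psi^\pm_{l,u}=\Phi_{j+1,J}(\omega')\ \text{ if }n\ge(j+1)^a,\qquad\Psi^\pm_{l,u}=1\ \text{ otherwise}.$$
These crossings lie in the unit disc, so they are subpaths of $\omega$. If $n\ge(j+1)^a$, then (T1) gives $\Theta K_{j+1,J}(\omega')\subset K_{j,J}(\omega)$.

Let $\mathcal U'$ be the image under $\Theta^{-1}$ of those discs of $\mathcal U$ which meet $D(x,\theta)$. Whatever the value of $n$, the distance between the ends of the segment in the metric $d_{K_{j,J}(\omega)\setminus\mathcal U}$ is at most
$$\frac\theta2\big(1+\Psi^\pm_{l,u}+\theta_{j+1}^{-s}|\mathcal U'|\big).$$
Sum over $l$, join the ends of the translated tent to $\pm\frac14$, and average over $u$. For either sign,
$$2d_{K_{j,J}(\omega)\setminus\mathcal U}\big(-\tfrac14,\tfrac14\big)\le8j^{-2}+\sqrt{1+\beta^2}\,\operatorname{Av}\big(1+\Psi^\pm_{l,u}+\theta_{j+1}^{-s}|\mathcal U'|\big).$$
A disc of radius at most $\theta$ meets $D(x_l^\pm+u,\theta)$ for a fraction at most $4\theta^2j^4$ of the values of $u$. Thus $\operatorname{Av}|\mathcal U'|\le4\theta^2j^4\theta^{-s}|\mathcal U|$. Since $m(2-s)\ge5$, we have $8\theta^2j^4\theta_{j+1}^{-s}\le1$ for large $j$. Taking the supremum over $\mathcal U$, we obtain for both signs
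$$\Phi_{j,J}(\omega)\le8j^{-2}+\beta^2+\operatorname{Av}\Psi^\pm_{l,u}.\tag{3.8}$$

For fixed $\pm,l,u$, let $\mathcal G$ be generated by the $\sigma$-fields of Lemma 2.2 for the $N$ paths and the single annulus $(x;\theta,\theta R')$. The count $n$ is $\mathcal G$-measurable. So is $g$, by (3.1), because $\Delta\varphi=0$ on $D(x,\theta R')$. Lemma 2.2 and the induction hypothesis give
$$\mathbb E[\Psi^\pm_{l,u}\mid\mathcal G]\le c_1\sum_{k=j+1}^Jk^{-a}+F_{j+1}(n)+cnj^{-3}\log j.$$
This holds also when $n<(j+1)^a$, since then $F_{j+1}(n)\ge1$.

Multiply (3.8) by $(1\pm g)/2$, add the two inequalities, and take expectations. By Lemma 3.1,
$$\mathbb E\Phi_{j,J}(\omega)\le c_1\sum_{k=j+1}^Jk^{-a}+F_j(N)+c\big(j^{-4/3}+j^{-a}+j^{a-3}\log j\big),$$
where $c$ does not depend on $c_1$. This proves (3.7) if $c_1$ is large enough. ∎

We return to the Brownian motion $W$. From now on the counts $N_j$ and the notion of thickness refer to its path on a time interval $[0,T]$. For $k\ge2$, let $K_k(a)$ be the set of points which are $a$-thick at every stage $j>k$. It is a compact subset of $W[0,T]$ and decreases as $a$ increases. Let $V(p,q,h)$ be the closed $h$-neighborhood of the segment $[p,q]$, and put $h_k=\frac52k^5r_k$.

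**Proposition 3.3.** *Fix $a$. There is an a.s. finite random variable $k_0$ such that the following holds for all $k\ge k_0$, $T>0$ and $p,q\in D(0,k)$. If $N_k(y,0)\ge3k^a$ for all $y\in V=V(p,q,h_k)$, then for every $\mathcal U$,*
$$d_{(K_k(a)\cap V)\setminus\mathcal U}(p,q)\le\big(1+ck^{1-a}+r_{k+1}^{-s}|\mathcal U|\big)|p-q|+2h_k.$$

**Proof.** A *rod* is a segment of length $h_k$ which starts at a point of $r_k\mathbb Z^2\cap D(0,2k)$ and whose direction is a multiple of $2\pi/k$. There are at most $e^{ck\log k}$ rods. Divide each into $5k^5$ pieces of length $r_k/2$.

For a piece with midpoint $x$, take the first $\lceil2k^a\rceil$ crossings of $(x;r_k,R_kr_k)$ by the unstopped process $W$. Let $\omega_x$ be the family of their cores, normalized so that the piece becomes $[-\frac14,\frac14]$.

Group the pieces of a rod according to their index modulo $5k^3$. Each group has $k^2$ pieces, and their discs $D(x,R_kr_k)$ are disjoint. Apply Lemma 2.2 to one group. Given $\mathcal G$, the variables $\Phi_{k,\infty}(\omega_x)$ are independent and take values in $[0,1]$. By Proposition 3.2 their conditional means are at most
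$$ck^{1-a}+ck^{a-3}\log k\le c_1k^{1-a}.$$
By Hoeffding's inequality, their average exceeds $c_1k^{1-a}+k^{-1/4}$ with probability at most $\exp(-2k^{3/2})$. The Borel–Cantelli lemma gives $k_0$ such that for $k\ge k_0$, the average of $\Phi_{k,\infty}(\omega_x)$ over the pieces of any rod is at most $ck^{1-a}$.

Now cut $[p,q]$ into segments of length $h_k$ and a shorter remainder. Replace each full segment by a rod whose ends are within $ch_k/k$ of its own. For large $k$, the discs $D(x,r_k)$ belonging to these rods lie in $V$.

At least $N_k(x,0)-1\ge\lceil2k^a\rceil$ crossings of $(x;r_k,R_kr_k)$ are complete by time $T$. So on undoing the normalization, $K_{k,\infty}(\omega_x)$ becomes a subset of $K_k(a)\cap V$. By the definition of $\Phi_{k,\infty}$, the ends of each rod are at distance at most
$$h_k\big(1+ck^{1-a}+r_{k+1}^{-s}|\mathcal U|\big)$$
in the metric $d_{(K_k(a)\cap V)\setminus\mathcal U}$. Joining the rods costs at most $c|p-q|/k$, and the remainder costs at most $2h_k$. ∎

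The next lemma says that thickness cannot be lost abruptly, at any location.

**Lemma 3.4.** *With probability one, for every $a'<a$ the following holds for all large $j$ and all $T$. If $x\in D(0,j)$ and $N_j(x,2)\ge j^a$, then $N_{j+1}(y,0)\ge(j+1)^{a'}$ for every $y\in D(x,r_j)$.*

**Proof.** It suffices to treat a fixed rational $a$. Choose an $(r_{j+1}/2)$-net of $D(0,j+1)$ with at most $e^{cj\log j}$ points. For $z$ in the net, consider the successive passages of $W$ from $D(z,5r_j)$ to the complement of $B(z,(R_j-4)r_j)$. Given the past, each passage hits $D(z,r_{j+1}/2)$ with probability at least
$$\frac{\log((R_j-4)/5)}{\log(2(R_j-4)/\theta_j)}\ge c_1.$$
The probability that fewer than $c_1j^a/2$ of the first $\lceil j^a\rceil$ passages do so is at most $e^{-cj^a}$. Since $a>1$, almost surely this happens for no $z$ once $j$ is large.

Given $x$ and $y$, take $z$ in the net within $r_{j+1}/2$ of $y$. By (2.1), $N_j(z,4)\ge j^a$, so the first $\lceil j^a\rceil$ passages are complete by time $T$. Each one which hits $D(z,r_{j+1}/2)$ contributes to $N_{j+1}(y,0)$. Finally, $c_1j^a/2\ge(j+1)^{a'}$ for large $j$. ∎

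**Proposition 3.5.** *With probability one, the following holds for all $T$, $k\ge2$, $a'<a$, $s'>s$ and $x\in K_k(a)$. As $\delta\to0$,*
$$d_{(K_k(a')\cap D(x,2\delta))\setminus\mathcal U}(p,q)\le|p-q|+o(\delta),$$
*uniformly over $p,q\in D(x,\delta)$ and over $\mathcal U$ with $|\mathcal U|\le\delta^{s'}$.*

**Proof.** By increasing $a'$ we may assume it is rational. Given a small $\delta$, define $j$ by
$$(a-a')r_{j+1}<2\delta\le(a-a')r_j.$$
Let $y\in D(x,2\delta)$. By (T2), $y$ is $a'$-thick at stages $k+1,\dots,j$. Apply Lemma 3.4 twice, with exponents between $a'$ and $a$. For small $\delta$ this gives
$$N_{j+1}(y,0)\ge(j+1)^{a'},\qquad N_{j+2}(y,0)\ge3(j+2)^{a'}.$$
In particular, $K_{j+2}(a')\cap D(x,2\delta)\subset K_k(a')$.

Since $m\ge6$, we have $h_{j+2}=o(r_{j+1})=o(\delta)$. Hence $V(p,q,h_{j+2})\subset D(x,2\delta)$, and Proposition 3.3 applies at stage $j+2$ with exponent $a'$. It remains to observe that
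$$r_{j+3}^{-s}|\mathcal U|\le r_j^{s'-s}(r_j/r_{j+3})^s\to0.\qquad∎$$

## 4. A criterion for differentiability

This section is deterministic, and its argument works in any Euclidean space. For a unit vector $v$, let $f'(x;v)$ be the two-sided directional derivative. If $f$ is Lipschitz and $\gamma$ has unit speed, then for almost every $t$ the derivative $f'(\gamma(t);\gamma'(t))$ exists and equals $(f\circ\gamma)'(t)$.

**Theorem 4.1.** *Let $(E_\alpha)_{\alpha\ge0}$ be an increasing family of closed sets. Suppose that for $\alpha<\alpha'$, the set $E_{\alpha'}$ is transparent at every point of $E_\alpha$. Let $f$ be Lipschitz, and suppose $f'(x_0;v_0)$ exists for some $x_0\in E_0$. Then $f$ is differentiable at some point $x\in\bigcup_\alpha E_\alpha$ with $|\nabla f(x)|\ge f'(x_0;v_0)$.*

**Proof.** We may assume that $f$ is 1-Lipschitz. Replacing $E_\alpha$ by $\bigcap_{\alpha'>\alpha}E_{\alpha'}$ affects neither the hypothesis nor the union. We may therefore assume that $\{(\alpha,x):x\in E_\alpha\}$ is closed.

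A *state* is a point $\zeta=(\alpha,x,v,w)$ of Euclidean space with $x\in E_\alpha$, $|v|=1$ and $w=f'(x;v)$. Let $t_n=2^{-n}t_0$, where $t_0\le1/2$ is an absolute constant to be chosen in Step 4.

*Step 1.* We find a state which maximizes a small perturbation of $w$.

Let $H_1(\zeta)=w$. Choose a state $\zeta_1$ with
$$H_1(\zeta_1)\ge\max\big(f'(x_0;v_0),\ \sup H_1-t_1/4\big).$$
Suppose that $H_n$ and $\zeta_n=(\alpha_n,x_n,v_n,w_n)$ have been chosen. Define
$$O_n(x)=\Big(\sup_{0<|u|\le\rho_n}\Big|\frac{f(x+uv_n)-f(x)}u-w_n\Big|-2^{1-n}\Big)_+,$$
where $\rho_n>0$ is so small that $O_n(x_n)=0$. The function $O_n$ is lower semicontinuous and at most 2. Put
$$P_n(\zeta)=|\zeta-\zeta_n|^2+O_n(x)^2,\qquad H_{n+1}=H_n-t_nP_n,$$
and choose $\zeta_{n+1}$ with
$$H_{n+1}(\zeta_{n+1})\ge\max\big(H_{n+1}(\zeta_n),\ \sup H_{n+1}-4^{-n-1}t_{n+1}\big).$$

Since $P_n(\zeta_n)=0$, the sequence $H_n(\zeta_n)$ is nondecreasing. For $k>n$,
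$$H_n(\zeta_k)-t_nP_n(\zeta_k)\ge H_k(\zeta_k)\ge H_n(\zeta_n)\ge\sup H_n-4^{-n}t_n.$$
Thus $P_n(\zeta_k)\le4^{-n}$. It follows that $\zeta_k$ converges to a point $\zeta=(\alpha,x,v,w)$ with $x\in E_\alpha$, and that
$$|\zeta-\zeta_n|\le2^{-n},\qquad O_n(x)\le2^{-n}.\tag{4.1}$$
For $0<|u|\le\rho_n$, the quotient $(f(x+uv)-f(x))/u$ is therefore within $5\cdot2^{-n}$ of $w$. So $\zeta$ is a state.

Let $H=\lim H_n$. By upper semicontinuity, for each $n$,
$$H_n(\zeta)\ge\limsup_kH_n(\zeta_k)\ge\lim_kH_k(\zeta_k)\ge\sup H.$$
Hence $\zeta$ maximizes $H$. Also $w=H_1(\zeta)\ge H_1(\zeta_1)\ge f'(x_0;v_0)$. It remains to prove that $f$ is differentiable at $x$.

Write $z=(v,w)$ and $z_n=(v_n,w_n)$, and let
$$\Lambda=(0,1)-2\sum_{n\ge1}t_n(z-z_n).$$
Then $|\Lambda-(0,1)|\le1/2$. Let $(\alpha',y,z')$ be any state with $|\alpha'-\alpha|\le1$ and $|y-x|\le1$. On expanding the squares, the maximality of $\zeta$ gives
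$$\langle\Lambda,z'-z\rangle\le t_0|z'-z|^2+\sum_{n\ge1}t_n\big(O_n(y)^2-O_n(x)^2\big)+|\alpha'-\alpha|+|y-x|.\tag{4.2}$$
Define
$$\mathcal R(h)=\big\langle\Lambda,\ (h,f(x+h)-f(x))-\langle h,v\rangle z\big\rangle.$$
This is a nonzero multiple of $f(x+h)-f(x)$ plus a linear function of $h$. So it is enough to show that $\mathcal R(h)=o(|h|)$.

*Step 2.* We pass a curve through $x+h$.

Fix $\kappa\in(0,1/2)$ and let $\alpha'=\alpha+\kappa^2$. Write $\delta=|h|$ and $b=\delta/\kappa$. All estimates below hold for $\delta$ small enough, depending on $\kappa$, and their constants are absolute.

The set $E_{\alpha'}$ is transparent at $x$, and $|bv\pm h|=b\pm\langle h,v\rangle+O(\kappa\delta)$. So there is a unit speed curve $\gamma:[0,L]\to\mathbb R^2$ with
$$\gamma(0)=x-bv,\qquad\gamma(L_1)=x+h,\qquad\gamma(L)=x+bv,$$
which spends time at most $\kappa\delta$ outside $E_{\alpha'}$ and satisfies
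$$L_1=b+\langle h,v\rangle+O(\kappa\delta),\qquad L=2b+O(\kappa\delta),\qquad L\le4b.$$

Let $\Gamma(t)=(\gamma(t),f(\gamma(t)))$. Set $G=\Gamma'-z$ on $[0,L]$ and $G=0$ elsewhere. Let $\psi=\langle\Lambda,G\rangle$ and $X=\int|\psi|$. Since $f(x\pm bv)=f(x)\pm bw+o(\delta)$,
$$\int_0^L\psi=O(\kappa\delta),\qquad\int_0^{L_1}\psi=\mathcal R(h)+O(\kappa\delta).\tag{4.3}$$

We have $\int_0^L|\gamma'-v|^2=2(L-2b)\le c\kappa\delta$. Moreover $|\psi|\le c$, and $|G|\le c(|\psi|+|\gamma'-v|)$ because the last coordinate of $\Lambda$ is at least $1/2$. Define
$$G^*(t)=\sup_{u\ne0}\frac1u\int_t^{t+u}|G|.$$
The Hardy–Littlewood maximal inequality gives
$$\int(G^*)^2\le c\int|G|^2\le c(X+\kappa\delta).\tag{4.4}$$

*Step 3.* Let $\kappa\delta\le t\le L-\kappa\delta$ and $y=\gamma(t)$. We claim that for every $n$,
$$O_n(y)\le\max\big(O_n(x)+6\kappa^2,\ 2G^*(t)+\kappa^2\big).\tag{4.5}$$

First suppose $|u|\ge b/\kappa^2$. Since $|y-x|\le3b$, the difference quotients of $f$ at $y$ and at $x$ with increment $uv_n$ differ by at most $6\kappa^2$. These values of $u$ are covered by the first term in (4.5).

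Now suppose $|u|<b/\kappa^2$. Extend $\gamma$ to all of $\mathbb R$ with velocity $v$ outside $[0,L]$, so that the new parts lie on the line $x+\mathbb Rv$. Then
$$|\gamma(t+u)-y-uv|\le|u|G^*(t).$$
The same bound holds for $|f(\gamma(t+u))-f(y)-uw|$, except for an extra term when $t+u\notin[0,L]$. That term is an increment of $r\mapsto f(x+rv)-rw$ between two values with $|r|\le b+b/\kappa^2$. It is $o(\delta)$, uniformly in $t$ and $u$. It occurs only if $|u|\ge\kappa\delta$, so it is at most $\kappa^2|u|$. Therefore
$$\Big|\frac{f(y+uv)-f(y)}u-w\Big|\le2G^*(t)+\kappa^2.$$
By (4.1), replacing $v$ and $w$ by $v_n$ and $w_n$ adds at most $2^{1-n}$. This proves (4.5).

*Step 4.* For almost every $t\in[\kappa\delta,L-\kappa\delta]$ with $\gamma(t)\in E_{\alpha'}$, the point $(\alpha',\gamma(t),\Gamma'(t))$ is a state and $|G(t)|\le G^*(t)$. For these $t$, (4.2) and (4.5) give
$$\psi(t)\le9t_0\,G^*(t)^2+c\kappa^2.$$
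The other $t\in[0,L]$ have measure at most $3\kappa\delta$, and $\kappa^2L\le4\kappa\delta$. Using (4.3) and (4.4),
$$X=2\int\psi_+-\int\psi\le c_1t_0X+c\kappa\delta,$$
where $c_1$ does not depend on $t_0$. Take $t_0\le1/(2c_1)$. Then $X\le c\kappa\delta$, and so $|\mathcal R(h)|\le c\kappa|h|$ by (4.3). Since $\kappa$ is arbitrary, $\mathcal R(h)=o(|h|)$. ∎

## 5. Differentiability on the Brownian path

**Theorem 5.1.** *With probability one, for all $s_0<2$, $p\ne q$ and $\eta\in(0,1)$ there exists $T<\infty$ with the following property. For every 1-Lipschitz function $f$, the set of $x\in W[0,T]$ such that*

(i) *$x$ is within $\eta$ of the segment $[p,q]$,*

(ii) *$f$ is differentiable at $x$, and*

(iii) *$\langle\nabla f(x),q-p\rangle\ge f(q)-f(p)-\eta|q-p|$*

*has Hausdorff dimension at least $s_0$. For fixed $s_0,p,q,\eta$, the time $T$ can be taken to be a random variable.*

**Proof.** We may assume $s_0>1$. We use Section 3 with a rational $s\in(s_0,2)$. Let $\varepsilon=\eta^2/20$ and $a_0=6/5$.

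*Step 1.* We choose $T$. In the notation of Proposition 3.3 with exponent $a_0$, take $k\ge k_0$ so large that
$$p,q\in D(0,k),\qquad h_k\le\eta/2,\qquad ck^{1-a_0}\le\varepsilon/3,\qquad2h_k\le\varepsilon|p-q|/3.$$
Fix a finite $(r_k/2)$-net of $D(0,2k)$. By recurrence, there is a least integer $T$ such that $v(z;r_k/2,(R_k+1)r_k)\ge3k^{a_0}$ for every $z$ in the net. Then $N_k(y,0)\ge3k^{a_0}$ for all $y\in D(0,2k)$.

*Step 2.* Let $Z$ be any set of Hausdorff dimension less than $s_0$. We construct a family $(E_\alpha)$ as in Theorem 4.1 which avoids $Z$.

Cover $Z$ by discs $B(z_i,\rho_i)$ with $\rho_i<1$, and let $\mu$ be the measure which puts mass $2\rho_i^{s_0}$ at each $z_i$. We can arrange that its total mass satisfies $\|\mu\|\le1/2$ and $5^s\|\mu\|\le\varepsilon r_{k+1}^s/3$. For $s_0<\sigma\le s$, let
$$P(\sigma)=\{x:\mu(B(x,r))\le r^\sigma\text{ for all }r>0\}.$$
These sets are closed, disjoint from $Z$, and decreasing in $\sigma$.

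Let $s_0<\sigma'<\sigma$ and $x\in P(\sigma)$. For each $y\in D(x,2\delta)\setminus P(\sigma')$ there is $r$ with
$$r^{\sigma'}<\mu(B(y,r))\le\min\big(\tfrac12,(r+2\delta)^\sigma\big).\tag{5.1}$$
For small $\delta$ this forces $r\le\delta$. Indeed, if $r>\delta$ then $r^{\sigma'}<(3r)^\sigma$, so $r$ lies in a fixed compact subinterval of $(0,1)$. On that interval (5.1) fails when $\delta$ is small.

By the $5r$-covering lemma, there are disjoint discs $B(y_i,u_i)\subset D(x,3\delta)$ satisfying (5.1) whose fivefold enlargements cover $D(x,2\delta)\setminus P(\sigma')$. The family $\mathcal U$ of enlarged discs satisfies
$$|\mathcal U|\le5^s\Big(\sum u_i^{\sigma'}\Big)^{s/\sigma'}\le5^s(4\delta)^{s\sigma/\sigma'},\tag{5.2}$$
and the exponent $s\sigma/\sigma'$ is greater than $s$.

Choose strictly monotone functions of $\alpha\in[0,\infty)$ as follows: $a(\alpha)$ decreases from $a_0$ towards 1, $\sigma(\alpha)$ decreases from $s$ towards $s_0$, and $\eta(\alpha)$ increases from $\eta/2$ towards $\eta$. Set
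$$E_\alpha=K_k(a(\alpha))\cap P(\sigma(\alpha))\cap V(p,q,\eta(\alpha)).$$
This is an increasing family of closed subsets of $W[0,T]\setminus Z$. By Proposition 3.5 and (5.2), $E_{\alpha'}$ is transparent at every point of $E_\alpha$ whenever $\alpha<\alpha'$.

The covering lemma also shows that the complement of $P(s)$ is covered by a family $\mathcal U$ with $|\mathcal U|\le5^s\|\mu\|$. So Proposition 3.3 and Step 1 give
$$d_{E_0}(p,q)\le(1+\varepsilon)|p-q|.\tag{5.3}$$

*Step 3.* Let $F$ be 1-Lipschitz, and put $\Delta_F=(F(q)-F(p))/|q-p|$. By (5.3), some curve from $p$ to $q$ has length at most $(1+2\varepsilon)|p-q|$, of which at most $2\varepsilon|p-q|$ lies outside $E_0$. In particular $F$ has directional derivatives at some points of $E_0$. Let $w_0\in[0,1]$ be their supremum. Integrating along the curve gives $\Delta_F\le w_0+4\varepsilon$. By Theorem 4.1, $F$ is differentiable at some $x\in\bigcup E_\alpha$ with
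$$|\nabla F(x)|\ge\Delta_F-5\varepsilon.$$

Apply this to $F(y)=(\eta f(y)+\langle\mathbf e,y\rangle)/(1+\eta)$, where $\mathbf e=(q-p)/|q-p|$. We obtain
$$1+\eta\Delta_f-10\varepsilon\le|\mathbf e+\eta\nabla f(x)|\le1+\eta\langle\nabla f(x),\mathbf e\rangle+\eta^2/2.$$
Hence $\langle\nabla f(x),\mathbf e\rangle\ge\Delta_f-\eta$.

We have found a point of $W[0,T]\setminus Z$ satisfying (i)–(iii). Since $Z$ was an arbitrary set of dimension less than $s_0$, the set of all such points has dimension at least $s_0$. ∎

In particular, with probability one, the Lipschitz constant of every Lipschitz function $f$ equals the supremum of $|\nabla f(W_t)|$ over those $t\ge0$ for which the gradient exists.

**Theorem 5.2.** *With probability one, for every Lipschitz function $f:\mathbb R^2\to\mathbb R$ and every nondegenerate interval $I\subset[0,\infty)$,*

(i) *the set of points of $W(I)$ at which $f$ is differentiable has Hausdorff dimension 2, and*

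(ii) *the set of $t\in I$ such that $f$ is differentiable at $W_t$ has Hausdorff dimension 1.*

**Proof.** Fix $s_0<2$. Call a set *good* if every Lipschitz function is differentiable on a subset of it of dimension at least $s_0$. This property is preserved by similarities.

Let $T$ be given by Theorem 5.1 for some fixed $p,q,\eta$. Then $W[0,n]$ is good on the event $\{T\le n\}$. By scaling, $W[0,1]$ is good on an event of probability $\mathbb P(T\le n)$. This holds for every $n$, so $W[0,1]$ is almost surely good. The same is then true of $W(I)$ for all intervals with rational endpoints. Letting $s_0\uparrow2$ proves (i).

Since $W$ is locally Hölder continuous of every order below $1/2$, it at most doubles Hausdorff dimension. So (ii) follows from (i). ∎

**Remark 5.3.** Theorem 5.2 is sharp in two respects. First, the set of times in (ii) can have Lebesgue measure zero. For any singular Radon measure on the plane, some real Lipschitz function is nondifferentiable almost everywhere with respect to it. This follows from Alberti and Marchese (2016, Theorem 1.1) and De Philippis and Rindler (2016), and it applies to the occupation measure of $W$ on $[0,1]$. Second, $f$ must be real valued. For any null set in the plane, some Lipschitz map into $\mathbb R^2$ is differentiable at none of its points; see Alberti, Csörnyei and Preiss (2010).

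We finish by showing that the phenomenon does not occur in higher dimensions, nor in the space-time setting of Bass and Burdzy.

**Theorem 5.4.** *Let $\Gamma$ be either the path of Brownian motion in $\mathbb R^d$, $d\ge3$, or the graph of one-dimensional Brownian motion, over the time interval $[0,1]$. With probability one, the function $\operatorname{dist}(\cdot,\Gamma)$ is differentiable at no point of $\Gamma$.*

**Proof.** Let $\mathbf e$ be the first coordinate vector. For the graph, we take $d=2$, and $\mathbf e$ is the direction of time.

If the distance function is differentiable at $x\in\Gamma$, its gradient there is zero. Thus $\operatorname{dist}(x+2^{-k}\mathbf e,\Gamma)=o(2^{-k})$. Fix $\varepsilon\le1/8$, and for each $n$ fix an $\varepsilon2^{-n}$-net of the ball of radius $n$ with at most $c(n2^n/\varepsilon)^d$ points. Then there is $k_1$ such that, for all large $n$, some point $z$ of the net has the following property:
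$$\Gamma\text{ meets each of the balls }B_k=D(z+2^{-k}\mathbf e,\,2\varepsilon2^{-k}),\qquad k_1\le k\le n.\tag{5.4}$$
By a union bound, it suffices to show that for small $\varepsilon$ and each $k_1$, the probability of (5.4) is $O(2^{-(d+1)n})$, uniformly in $z$.

Suppose $d\ge3$. Starting from $B_k$, Brownian motion hits $B_l$, $l\ne k$, with probability at most $8\varepsilon2^{-(l-k)_+}$. Sum over the orders in which the balls can first be visited. Since $(l-k)_+=\frac12|l-k|+\frac12(l-k)$ and $\sum_{i\ne0}2^{-|i|/2}<5$, the probability of (5.4) is at most
$$n2^{n/2}(40\varepsilon)^{n-k_1}.$$

For the graph, let $I_k$ be the projection of $B_k$ on the time axis. It has length $4\varepsilon2^{-k}$, and it begins at least $2^{-k}/8$ after $I_{k+1}$ ends. Condition on the path up to the end of $I_{k+1}$. The position at the start of $I_k$ then has density at most $c2^{k/2}$. It is independent of the oscillation over $I_k$, whose mean is at most $c(\varepsilon2^{-k})^{1/2}$. So the conditional probability that the graph meets $B_k$ is at most $c\sqrt\varepsilon$, and (5.4) has probability at most $(c\sqrt\varepsilon)^{n-k_1}$.

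In both cases the required bound holds once $\varepsilon$ is small. ∎
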